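\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{\textbf{A complete classification of integrable}\\\textbf{systems of $N$ incoherently coupled}\\\textbf{derivative nonlinear Schr\"{o}dinger}\\\textbf{equations via wave resonances}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All systems of incoherently coupled derivative nonlinear Schr\"{o}dinger equations which possess higher symmetries are found, for any number of components, any nonzero dispersions, any real coupling constants and any real polynomial potentials. A nonlinear transformation splits each of them into independent blocks, and a Lax pair and a commuting hierarchy are constructed for every block. Two families of blocks appear to be new.\bigskip
\end{abstract}

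The subject of this paper is the system of $N$ coupled derivative nonlinear Schr\"{o}dinger equations
\begin{equation}
q_{j,t}=\ii\kappa_jq_{j,xx}+\sum_{l=1}^N\bigl(c_{jl}q_l\bar q_lq_{j,x}+d_{jl}q_j\bar q_lq_{l,x}+e_{jl}q_jq_l\bar q_{l,x}\bigr)+\ii V_jq_j. \label{sys}
\end{equation}
Here $\kappa_j\neq0$, $c_{jl}$, $d_{jl}$, $e_{jl}$ are real constants, and $V_j=\sum_lg_{jl}\rho_l+\cdots$ are real polynomials in $\rho_l=q_l\bar q_l$, of any degree and without constant terms. The coupling need not be symmetric. Replacing $q_j$ by its complex conjugate $\bar q_j$ preserves the form of (\ref{sys}) and reverses the sign of $\kappa_j$, so we take $\kappa_j>0$. Only the sum of $c_{jj}$ and $d_{jj}$ enters (\ref{sys}), and we are free to split it as we like.

We determine all integrable cases of (\ref{sys}). To describe them, divide the indices into \emph{blocks}, with $\kappa_j$ constant on each block. Choose real numbers $\lambda_l,f_l,\theta_{jl}$, \emph{types} $\ve_l\in\{0,1\}$, and a real number $\sigma$ for each block, so that for all $l,m$ of one block
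\begin{subequations}\label{con}
\begin{align}
\ve_l&=\ve_m &&\text{if }\lambda_l\lambda_m\neq0, \label{cona}\\
f_l&=\sigma\lambda_l &&\text{if }\ve_l=0, \label{conb}\\
\theta_{jl}\lambda_m&=\theta_{jm}\lambda_l &&\text{for }j=1,\ldots,N. \label{conc}
\end{align}
\end{subequations}
Let $\chi_{jl}$ be $1$ if $j$ and $l$ lie in one block and $0$ otherwise, and write $P_j=\sum_l\chi_{jl}\lambda_l\rho_l$, $S_j=\sum_l\chi_{jl}f_l\rho_l$, $\theta_j=\sum_l\theta_{jl}\rho_l$. The integrable cases are
\begin{equation}
\begin{gathered}
c_{jl}=\chi_{jl}\lambda_l+2\kappa_j\theta_{jl},\\
d_{jl}=\ve_j\chi_{jl}\lambda_l+(\kappa_j-\kappa_l)\theta_{jl},\qquad
e_{jl}=\ve_j\chi_{jl}\lambda_l+(\kappa_j+\kappa_l)\theta_{jl},\\
V_j=S_j-P_j\theta_j-\kappa_j\theta_j^2+\sum_l\theta_{jl}\rho_l\bigl[(\ve_l+\tfrac12)P_l+2\kappa_l\theta_l\bigr].
\end{gathered}\label{new}
\end{equation}

By a symmetry we mean a flow $q_{l,\tau}=K_l$ commuting with (\ref{sys}), where the $K_l$ are polynomials in $q$, $\bar q$ and their $x$-derivatives with constant coefficients. Our main result is that \emph{the following three statements are equivalent.}
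\begin{itemize}
\item[(A)] \emph{For every $j$, the system (\ref{sys}) has a symmetry in which $K_j$ contains a linear term $\partial_x^nq_j$ of some order $n\geq3$ with a nonzero coefficient.}
\item[(B)] \emph{The coefficients of (\ref{sys}) have the form (\ref{new}) with (\ref{con}).}
\item[(C)] \emph{The system (\ref{sys}) has mutually commuting symmetries, one for each $n\geq3$, whose linear parts are diagonal and of order $n$ in every component.}
\end{itemize}
\emph{In these cases, a nonlinear change of phases splits (\ref{sys}) into independent blocks}
\begin{equation}
\begin{gathered}
u_{j,t}=\ii\kappa u_{j,xx}+Pu_{j,x}+(\ve_jP_x+\ii S)u_j,\\
P=\sum_l\lambda_lu_l\bar u_l,\qquad S=\sum_lf_lu_l\bar u_l,
\end{gathered}\label{blk}
\end{equation}
\emph{where $j,l$ run over the block. Every nonlinear block has a Lax pair and infinitely many conservation laws.} Components with $\lambda_l=f_l=0$ are allowed; they obey linear equations driven by the other components.

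Sakovich and Tsuchida \cite{ST} applied the singularity analysis to the symmetric cubic case of (\ref{sys}) with $N=2$. They examined one of the possible kinds of singular behavior, found one new integrable system, and uncoupled it into two Chen--Lee--Liu equations \cite{CLL}. The blocks (\ref{blk}) with a single type and with linearly dependent $P$ and $S$ are also known. They are the Manakov system \cite{Man} and the vector Kaup--Newell, hybrid and Chen--Lee--Liu systems \cite{KN,MD,HW,His,TW}. Existing classifications treat $N=1$ \cite{CC,MSY}, homogeneous isotropic vector systems with a third-order symmetry \cite{SW}, homogeneous matrix systems \cite{OS,TW2,AS}, and cubic systems without derivative coupling \cite{ZS,Svi,Mas}. None of them covers (\ref{sys}).

The list contains two families which, to our knowledge, are new. In the first, all $\ve_j=1$ and the forms $P$ and $S$ are linearly independent. Its simplest member couples the Kaup--Newell equation to the nonlinear Schr\"{o}dinger equation:
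\begin{equation}
u_t=\ii u_{xx}+(|u|^2u)_x+\ii|v|^2u,\qquad v_t=\ii v_{xx}+(|u|^2v)_x+\ii|v|^2v. \label{ex1}
\end{equation}
In the second, both types occur in one block. An example is
\begin{equation}
\mathbf u_t=\ii\mathbf u_{xx}+|\mathbf u|^2\mathbf u_x+\ii|\mathbf v|^2\mathbf u,\qquad
\mathbf v_t=\ii\mathbf v_{xx}+(|\mathbf u|^2\mathbf v)_x+\ii|\mathbf v|^2\mathbf v, \label{ex2}
\end{equation}
with vectors $\mathbf u$ and $\mathbf v$ of any dimensions. When $\mathbf u$ has one component, a change of its phase brings (\ref{ex2}) into the first family.

Clearly (C) implies (A). We first derive the cubic terms of (\ref{new}) from (A). Next we prove that (B) implies (C), which also lets us determine the higher terms of $V_j$. At the end we extract the purely cubic cases, including the complete list for the system of \cite{ST}.

\bigskip

Our necessary conditions come from resonances of small waves. This idea is due to Zakharov and Schulman \cite{ZS}, and we use it for symmetries, as in the symbolic method \cite{SaW,MN}. Assume (A) and fix $j$. The system (\ref{sys}) is invariant under independent constant phase rotations of the $q_l$. Averaging over these rotations, we get a phase-invariant symmetry. Its linear part is diagonal, $K_l=-\ii\omega_l(-\ii\partial_x)q_l+\cdots$, with polynomials $\omega_l$ and $\deg\omega_j\geq3$.

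Treat $q$ and $\bar q$ as independent. Choose indices $j_0=j,j_1,\ldots,j_n$, and put the waves
\begin{equation}
\begin{aligned}
&\xi_a\exp\ii\bigl(k_ax-\kappa_{j_a}k_a^2t-\omega_{j_a}(k_a)\tau\bigr), &&a=0,\ldots,n,\\
&\eta_a\exp\ii\bigl(-p_ax+\kappa_{j_a}p_a^2t+\bar\omega_{j_a}(p_a)\tau\bigr), &&a=1,\ldots,n,
\end{aligned}\label{wav}
\end{equation}
into $q_{j_a}$ and $\bar q_{j_a}$, respectively. We compute modulo $\xi_a^2$ and $\eta_a^2$. For generic wave numbers, (\ref{sys}) determines recursively a unique solution which is a linear combination of products of the waves and has (\ref{wav}) as its linear part. The coefficient $\Gamma$ of the product of all the waves in $q_j$ is found from
\begin{equation}
\Delta\,\Gamma=T,\qquad \Delta=\sum_{a=0}^n\kappa_{j_a}(p_a^2-k_a^2),\qquad p_0=\sum_{a=0}^nk_a-\sum_{a=1}^np_a, \label{rec}
\end{equation}
where $\ii T$ is the contribution of the nonlinear terms. By phase invariance, every shorter product which occurs obeys an equation of the same kind. Hence $T$ is a rational function whose denominator is a product of the $\Delta$'s of shorter products.

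This solution satisfies $q_\tau=K$ as well. Indeed, $q_\tau-K$ and $\bar q_\tau-\bar K$ solve the linearization of (\ref{sys}) and have no linear terms. The coefficient of a shortest product in them is therefore annihilated by its $\Delta\neq0$, and so all coefficients vanish. Thus $\Omega\,\Gamma=T'$, where $T'$ has a denominator of the same kind as $T$, and
\begin{equation}
\Omega\,T=\Delta\,T',\qquad \Omega=\omega_j(p_0)+\sum_{a=1}^n\bar\omega_{j_a}(p_a)-\sum_{a=0}^n\omega_{j_a}(k_a). \label{key}
\end{equation}

Take first $n=1$, $j_1=l$ and $\kappa_l\neq\kappa_j$. Then $T'$ is a polynomial, and
\[
\Delta=(k_1-p_1)\bigl[\kappa_j(k_0+p_0)-\kappa_l(k_1+p_1)\bigr],\quad T=c_{jl}k_0+d_{jl}k_1-e_{jl}p_1+g_{jl}.
\]
The second factor of $\Delta$ vanishes on the plane $p_0,k_0=\kappa_l\zeta\pm h$, $\;k_1,p_1=\kappa_j\zeta\pm h$. Suppose that $\Omega$ is constant there. The orders $h^0,h^1,h^3$ give $\bar\omega_l'=\omega_l'$, $\omega_j'(\kappa_l\zeta)=\omega_l'(\kappa_j\zeta)$ and $\omega_j'''(\kappa_l\zeta)=\omega_l'''(\kappa_j\zeta)$. Differentiating the second relation twice, we get $(\kappa_l^2-\kappa_j^2)\omega_j'''=0$, which is false. By (\ref{key}), $T$ must be a constant multiple of the second factor of $\Delta$. Calling the constant $\theta_{jl}$, we have, for $\kappa_j\neq\kappa_l$,
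\begin{equation}
c_{jl}=2\kappa_j\theta_{jl},\quad d_{jl}=(\kappa_j-\kappa_l)\theta_{jl},\quad e_{jl}=(\kappa_j+\kappa_l)\theta_{jl},\quad g_{jl}=0. \label{dif}
\end{equation}

Next we show that, for any $j_1,\ldots,j_n$,
\begin{equation}
T=0\quad\text{on the quadric}\quad\Delta=0\qquad(n\geq2). \label{van}
\end{equation}
The form $\Delta$ is the restriction of a nondegenerate form in $2n+2$ variables to a hyperplane, so its rank is at least $2n\geq4$. It is therefore irreducible, and it does not divide the $\Delta$'s of shorter products, which involve at most $2n-1$ variables. By (\ref{key}), it suffices to check that $\Omega$ is not constant on the quadric. If some $\kappa_{j_a}\neq\kappa_j$, we fix $p_b=k_b$ for the other $b\geq1$ and use the preceding paragraph. Otherwise we fix $p_b=k_b$ for $b\geq3$. The quadric then contains all points at which $(p_0,p_1,p_2)$ is a permutation of $(k_0,k_1,k_2)$. If $\Omega$ were constant, the six polynomials in these six variables would thus all have the derivative $\omega_j'$. For distinct $\alpha,\beta,\gamma$, and for any dispersions, the quadric also contains a curve
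\begin{equation}
\begin{gathered}
(\kappa_{j_0}k_0,\,\kappa_{j_1}k_1,\,\kappa_{j_2}k_2)=(\alpha,\beta,\gamma),\\
(k_0-p_0,\,k_1-p_1,\,k_2-p_2)=h\,(\beta-\gamma,\,\gamma-\alpha,\,\alpha-\beta)+O(h^2).
\end{gathered}\label{cur}
\end{equation}
Along it we would get $(\beta-\gamma)\omega_j'(k_0)+(\gamma-\alpha)\omega_j'(k_1)+(\alpha-\beta)\omega_j'(k_2)=0$. This says that $\deg\omega_j'\leq1$, a contradiction, and (\ref{van}) is proved.

\medskip

We now apply (\ref{van}) with $n=2$ to a \emph{class}, by which we mean all the components having one value of $\kappa$. Rescaling $t$, we make this value $1$. Since $T$ is multilinear in the waves, we may take $\xi_a$ to be columns and $\eta_a$ to be rows, indexed by the class. Put $Y=\xi_1\eta_1$, $Z=\xi_2\eta_2$ and
\begin{equation}
w_{jl}(\beta)=(c_{jl}+d_{jl}-e_{jl})\beta+g_{jl},\qquad U_{jl}(\alpha,\beta)=w_{jl}(\beta)+d_{jl}(\alpha-\beta). \label{wU}
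\end{equation}
Evaluate the cubic terms of (\ref{sys}) on a $q$-wave $\xi$ of wave number $\alpha$ and on a pair $Y$ with $k=p=\beta$. The result is $\ii(\alpha-\beta)r_{\alpha\beta}[Y]\xi$, where
\begin{equation}
\bigl(r_{\alpha\beta}[Y]\bigr)_{jl}=\delta_{jl}\sum_m\Bigl(c_{jm}+\frac{w_{jm}(\beta)}{\alpha-\beta}\Bigr)Y_{mm}+\frac{U_{jl}(\alpha,\beta)}{\alpha-\beta}\,Y_{jl}. \label{rmat}
\end{equation}
For these three waves $\Delta=2(\alpha-p)(k-p)$. To leading order as $k,p\to\beta$, the pair therefore adds $r_{\alpha\beta}[Y]\xi/(2(k-p))$ to the amplitude $\xi$. By the conjugate equations, it adds $-\eta\,r^*_{\alpha\beta}[Y]/(2(k-p))$ to the amplitude $\eta$ of a $\bar q$-wave of wave number $\alpha$. Here $r^*[Y]=r[Y^{\mathsf T}]^{\mathsf T}$.

On the curve (\ref{cur}), a term of $T$ has a pole at $h=0$ only if one of the pairs $Y,Z$ first acts in this way on one of the other three waves. The quintic terms of (\ref{sys}) give no pole. For the pair $Z$ we have $k_2-p_2\approx h(\alpha-\beta)$, and its three terms add up to $\Phi(\beta,Y;\gamma,Z)\xi_0/(2h)+O(1)$, where
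\[
\Phi(\beta,Y;\gamma,Z)=r_{\alpha\beta}[Y]\,r_{\alpha\gamma}[Z]+r_{\alpha\beta}\bigl[\,r_{\beta\gamma}[Z]\,Y-Y\,r^*_{\beta\gamma}[Z]\,\bigr].
\]
For the pair $Y$ we have $k_1-p_1\approx-h(\alpha-\gamma)$, which reverses the sign. So (\ref{van}) requires
\begin{equation}
\Phi(\beta,Y;\gamma,Z)=\Phi(\gamma,Z;\beta,Y). \label{yb}
\end{equation}
This is an equation of the classical Yang--Baxter type, as one expects from the theory of factorized scattering \cite{ZZ}.

We evaluate (\ref{yb}) on the matrix units $E_{jl}$. Write $s_{jl}(\alpha,\beta)=U_{jl}(\alpha,\beta)/(\alpha-\beta)$. For $j\neq l$ we have $r[E_{jl}]=s_{jl}E_{jl}$ and $r^*[E_{jl}]=s_{lj}E_{jl}$. The matrix $r[E_{mm}]=r^*[E_{mm}]$ is diagonal, with the $j$th entry
\[
y_{jm}(\alpha,\beta)=c_{jm}+\delta_{jm}d_{mm}+(1+\delta_{jm})\frac{w_{jm}(\beta)}{\alpha-\beta}.
\]
Three choices will suffice. The choice $Y=E_{jl}$, $Z=E_{mm}$, $j\neq l$, gives
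\begin{multline*}
s_{jl}(\alpha,\beta)\bigl[(y_{jm}-y_{lm})(\beta,\gamma)-(y_{jm}-y_{lm})(\alpha,\gamma)\bigr]\\
=s_{jl}(\alpha,\gamma)\bigl[\delta_{lm}s_{jl}(\gamma,\beta)-\delta_{jm}s_{lj}(\gamma,\beta)\bigr],
\end{multline*}
or, after multiplication by $(\alpha-\gamma)(\gamma-\beta)$,
\begin{multline}
U_{jl}(\alpha,\beta)\bigl[(1+\delta_{lm})w_{lm}(\gamma)-(1+\delta_{jm})w_{jm}(\gamma)\bigr]\\
=U_{jl}(\alpha,\gamma)\bigl[\delta_{lm}U_{jl}(\gamma,\beta)-\delta_{jm}U_{lj}(\gamma,\beta)\bigr]. \label{c1}
\end{multline}
The choice $Y=E_{jl}$, $Z=E_{lm}$, with distinct $j,l,m$, gives
\begin{equation}
s_{jl}(\alpha,\beta)s_{lm}(\alpha,\gamma)=s_{jm}(\alpha,\beta)s_{ml}(\beta,\gamma)+s_{jm}(\alpha,\gamma)s_{jl}(\gamma,\beta). \label{c2}
\end{equation}
For the choice $Y=E_{lm}$, $Z=E_{ml}$, $l\neq m$, we let $\alpha\to\infty$ and take the $j$th diagonal entry. With $z_{lm}=-s_{lm}(\beta,\gamma)-s_{lm}(\gamma,\beta)=c_{lm}-d_{lm}-e_{lm}$, we obtain
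\begin{equation}
(c_{jl}+\delta_{jl}d_{ll})z_{lm}-(c_{jm}+\delta_{jm}d_{mm})z_{ml}+(\delta_{jl}-\delta_{jm})d_{lm}d_{ml}=0. \label{c3}
\end{equation}

The condition (\ref{c1}) produces the blocks. At $\gamma=\beta$ it shows that $U_{jl}\neq0$ implies $w_{jm}=w_{lm}$ for all $m$ of the class. We put two indices of the class into one block when their rows in the matrix $(w_{jm})$ coincide, and we write $w_{ll}(\beta)=w_l(\beta)=\lambda_l\beta+f_l$. Then
\begin{equation}
w_{jl}=\chi_{jl}w_l,\qquad d_{jl}=0\quad\text{if }\chi_{jl}=0. \label{row}
\end{equation}
Let $j\neq l$ lie in one block. The cases $m=l$ and $m=j$ of (\ref{c1}) become
\begin{equation}
\begin{aligned}
U_{jl}(\alpha,\beta)\,w_l(\gamma)&=U_{jl}(\alpha,\gamma)\,U_{jl}(\gamma,\beta),\\
U_{jl}(\alpha,\beta)\,w_j(\gamma)&=U_{jl}(\alpha,\gamma)\,U_{lj}(\gamma,\beta).
\end{aligned}\label{two}
\end{equation}
The coefficient of $\alpha\beta$ in the first line gives $d_{jl}(\lambda_l-d_{jl})=0$, so $U_{jl}(\alpha,\beta)$ is either $w_l(\beta)$ or $w_l(\alpha)$. For $\lambda_l\neq0$ we put $\ve_{jl}=d_{jl}/\lambda_l\in\{0,1\}$. If $\ve_{jl}=0$ and $w_j\neq0$, the second line reads $w_l(\beta)w_j(\gamma)=w_l(\gamma)U_{lj}(\gamma,\beta)$. Its left side depends on $\beta$, so $U_{lj}(\gamma,\beta)=w_j(\beta)$ is not constant. Hence
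\begin{equation}
\ve_{jl}=0,\ w_j\neq0\quad\Longrightarrow\quad\lambda_j\neq0,\quad\ve_{lj}=0,\quad f_j/\lambda_j=f_l/\lambda_l. \label{imp}
\end{equation}
In particular, $\ve_{lm}=\ve_{ml}$ whenever $\lambda_l\lambda_m\neq0$.

The condition (\ref{c2}) produces the types. For distinct $j,l,m$ of one block with $\lambda_l\lambda_m\neq0$, its limit as $\alpha\to\infty$ is
\[
\ve_{jl}\ve_{lm}=\ve_{jm}(\ve_{ml}+\ve_{jl}-1).
\]
If $\ve_{jl}=1$ and $\ve_{jm}=0$, this gives $\ve_{lm}=0$, whereas the same relation with $l\leftrightarrow m$ gives $\ve_{lm}=1$. Therefore $\ve_{jl}$ does not depend on $l$, and we call it $\ve_j$. If the block has no $l\neq j$ with $\lambda_l\neq0$, we set $\ve_j=1$. Now (\ref{cona}) and (\ref{conb}) follow from (\ref{imp}). We split $c_{jj}+d_{jj}$ so that $d_{jj}=\ve_j\lambda_j$, and within a class we define $\theta_{jl}$ by the first formula of (\ref{new}). In view of (\ref{dif}), (\ref{wU}) and (\ref{row}), all the constants $c_{jl},d_{jl},e_{jl},g_{jl}$ then agree with (\ref{new}).

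The condition (\ref{c3}) restricts $\theta_{jl}$. For $l\neq m$ of one block we have $z_{lm}=(1-2\ve_l)\lambda_m$, and (\ref{cona}) gives
\[
d_{ll}z_{lm}+d_{lm}d_{ml}=\ve_l(1-2\ve_l+\ve_m)\lambda_l\lambda_m=0,\qquad \lambda_lz_{lm}=\lambda_mz_{ml}.
\]
Thus (\ref{c3}) reduces to
\begin{equation}
\theta_{jl}z_{lm}=\theta_{jm}z_{ml}. \label{tz}
\end{equation}
This relation also holds when $j$ lies outside the class of $l$ and $m$. To see it, put the wave $\xi_0$ into $q_j$, keep $Y=E_{lm}$ and $Z=E_{ml}$, and use the curve (\ref{cur}) with generic $\alpha,\beta,\gamma$. By phase invariance, neither pair alone acts on $\xi_0$, and the two pairs act on each other as before. By (\ref{dif}), a pair $E_{ll}$ of wave number $\beta$ enters the cubic term of the $j$th equation with the factor $2\ii\theta_{jl}(\alpha-\beta)$. So $T=(\theta_{jl}z_{lm}-\theta_{jm}z_{ml})/h+O(1)$, and (\ref{van}) gives (\ref{tz}). Finally, (\ref{tz}) is the same as (\ref{conc}), because either $\ve_l=\ve_m$ or $\lambda_l\lambda_m=0$.

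We have shown that (A) implies (\ref{con}) and (\ref{new}), apart from the nonlinear part of $V_j$, to which we return below.

\bigskip

We turn to the integrability of a block (\ref{blk}) satisfying (\ref{cona}) and (\ref{conb}), and we scale $t$ to have $\kappa=1$. We use pseudo-differential operators in $\partial=\partial_x$ whose coefficients are differential polynomials in $u,\bar u$. The subscripts $+$ and $-$ denote the differential part and the remainder, $\res$ is the coefficient of $\partial^{-1}$, and $\dagger$ is the Hermitian adjoint. We need the standard fact that the residue of a commutator is a total $x$-derivative \cite{Adl}. Our Lax operator will be a product or a ratio of operators of the kind familiar from reductions of the KP and modified KP hierarchies \cite{OeS,Kri}.

Let $\ve$ be the common type of the components with $\lambda_l\neq0$, and let $\ve=0$ if there are none. Put $D=\partial+\ii\sigma$, $X_l=u_l\partial^{-1}\bar u_l$ and
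\begin{equation}
\begin{gathered}
H=\ii(1-2\ve)+\tfrac12\sum_l\lambda_lX_l,\qquad F=D+\tfrac12\sum_l(f_l-\sigma\lambda_l)X_l,\\
G=H^{1-2\ve},\qquad L=FG,\qquad M=\ii\partial^2+P\partial+P_x+\ii S.
\end{gathered}\label{lax}
\end{equation}
The operators $X_l,H,F,G$ are skew-Hermitian, and $G=\ii+\cdots$. By (\ref{cona}) and (\ref{conb}), $H$ involves only components of type $\ve$, and $F$ only components of type $1$.

For any operator $B$, write $B^{(1)}=B$ and $B^{(0)}=-B^\dagger$. A differential operator $B$ defines a flow
\begin{equation}
u_{l,\tau}=B^{(\ve_l)}u_l, \label{flo}
\end{equation}
and (\ref{blk}) is the flow of $M$. Since $(BX_l)_-=(Bu_l)\partial^{-1}\bar u_l$ and $(X_lB^\dagger)_-=u_l\partial^{-1}\overline{Bu_l}$, the negative parts of the equations
\begin{equation}
H_\tau=B^{(\ve)}H+HB^{(\ve)\dagger},\qquad F_\tau=BF+FB^\dagger \label{adm}
\end{equation}
hold for every such flow. We call $B$ \emph{admissible} if (\ref{adm}) holds in full, that is, if the differential parts of the right sides vanish. Then $G_\tau=-B^\dagger G-GB$ for both values of $\ve$, and so $L_\tau=[B,L]$.

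The operator $M$ is admissible. Indeed, $M^{(0)}=M-P_x$, and for either value of $\ve$ we have
\[
\begin{gathered}
(M^{(\ve)}X_l+X_lM^{(\ve)\dagger})_+=2\ii(u_l\bar u_l)_x,\qquad M^{(\ve)}+M^{(\ve)\dagger}=(2\ve-1)P_x,\\
MD+DM^\dagger=-\ii(S-\sigma P)_x,
\end{gathered}
\]
so the differential parts in (\ref{adm}) cancel. This gives the Lax equation
\begin{equation}
L_t=[M,L]. \label{lt}
\end{equation}
Consequently every $\res L^n$ is a conserved density. Modulo total derivatives, its quadratic part is $\frac n2\sum_l\bar u_l(\ii D)^{n-1}(\lambda_l\partial+\ii f_l)u_l$. These densities are therefore nontrivial and linearly independent unless the block is linear.

To construct higher flows, take $A=\ii L^n$. From $L^\dagger=GF$ we get $AF+FA^\dagger=0$ and $A^\dagger G+GA=0$, and the latter is equivalent to $A^{(\ve)}H+HA^{(\ve)\dagger}=0$. We look for an admissible operator
\begin{equation}
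B=A_++C_0=A+C,\qquad C=C_0+C_1\partial^{-1}+\cdots,\qquad C_1=-\res A, \label{Bn}
\end{equation}
with an unknown function $C_0$. Only $C$ contributes to the right sides of (\ref{adm}), and their differential parts are
\[
-\ii(C_0+\bar C_0),\qquad (C_0+\bar C_0)D+\bar C_{0,x}+C_1-\bar C_1.
\]
Now $\overline{\res A}=-\res A^\dagger=\res(GAG^{-1})$, which differs from $\res A$ by the residue of a commutator. Hence $C_1-\bar C_1=C_{0,x}$ for a unique purely imaginary differential polynomial $C_0$ without constant term. With this $C_0$, the operator $B$ is admissible. It is phase-invariant and equals $\ii(\ii D)^n$ at $u=0$, so its flow has the linear part $\ii(\ii D)^nu_l$ in every component.

The flows of $B$ and $M$ commute. Their commutator is the flow (\ref{flo}) of the differential operator
\[
W=M_\tau-B_t+[M,B]=M_\tau-C_t+[M,C],
\]
where we used (\ref{lt}). The last expression has order at most one, so $W=W_1\partial+W_0$. Cross-differentiating the equations (\ref{adm}) for $M$ and for $B$, we see that $W$ is admissible. This means that
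\[
\begin{gathered}
-\ii(W+W^\dagger)+(\ve-\tfrac12)(W_1-\bar W_1)P=0,\\
WD+DW^\dagger+\tfrac12(W_1-\bar W_1)(S-\sigma P)=0.
\end{gathered}
\]
The coefficient of $\partial$ in the first equation gives $W_1=\bar W_1$, and then $W^\dagger=-W$. The second equation becomes $[W,\partial]=0$, so $W$ has constant coefficients. Since $W=0$ at $u=0$, it vanishes identically. Thus every collection of independent blocks has symmetries of all orders $n$.

\medskip

It remains to couple the blocks. We do this by a many-phase form of the gauge transformation of Kundu \cite{Kun}, special cases of which were used in \cite{ST,His,TW}. Write $\rho_l=u_l\bar u_l$ and $R_l[u]=\ii(u_{l,x}\bar u_l-u_l\bar u_{l,x})$. The equations (\ref{blk}) give $\rho_{l,t}=\kappa_lR_l[u]_x+P_l\rho_{l,x}+2\ve_l\rho_lP_{l,x}$. By (\ref{conc}), the part of $\theta_j$ belonging to a block with $P\neq0$ is a multiple of that $P$. Using (\ref{cona}), we obtain the conservation laws
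\begin{equation}
\theta_{j,t}=\Bigl\{\sum_l\theta_{jl}\bigl[\kappa_lR_l[u]+(\ve_l+\tfrac12)P_l\rho_l\bigr]\Bigr\}_x. \label{fc}
\end{equation}
Let $\Theta_j$ be the real potential with $\Theta_{j,x}=\theta_j$ and with $\Theta_{j,t}$ equal to the expression in braces, and put
\begin{equation}
q_j=u_j\exp(\ii\Theta_j). \label{uv}
\end{equation}
This transformation preserves all $\rho_l$ and can be inverted. It gives $R_l[u]=R_l[q]+2\theta_l\rho_l$ and
\begin{multline*}
q_{j,t}=\ii\kappa_jq_{j,xx}+(P_j+2\kappa_j\theta_j)q_{j,x}+(\ve_jP_{j,x}+\kappa_j\theta_{j,x})q_j\\
+\ii(S_j-P_j\theta_j-\kappa_j\theta_j^2+\Theta_{j,t})q_j.
\end{multline*}
After the substitution of $\Theta_{j,t}$, this is exactly (\ref{sys}) with (\ref{new}).

The symmetries survive the transformation. For a flow defined by (\ref{Bn}), $\theta_{j,\tau}$ is a phase-invariant conserved density of (\ref{blk}). Its quadratic part is a total derivative, because $\ii(\ii D)^n$ is skew-Hermitian. Suppose that some homogeneous part is not a total derivative, and take the lowest one. It has degree at least four and is conserved by the linear part of (\ref{blk}). Its Fourier symbol, multiplied by $\sum\kappa(p^2-k^2)$, then vanishes on the hyperplane $\sum k=\sum p$. The multiplier is not identically zero there, so the symbol vanishes on the hyperplane, and this part is a total derivative after all. Hence $\theta_{j,\tau}$ is the $x$-derivative of a real differential polynomial without constant term, which we take as $\Theta_{j,\tau}$. The difference $\Theta_{j,t\tau}-\Theta_{j,\tau t}$ has zero $x$-derivative and no constant term, so it is zero. By phase invariance, the factors $\exp(\ii\Theta_l)$ cancel from $q_{j,\tau}$, and we obtain a polynomial symmetry of (\ref{sys}) with the same linear part.

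The commutator of two of these symmetries is a phase-invariant symmetry without linear part. The symbol of its lowest part is annihilated by $\Delta\neq0$, so the commutator vanishes. This proves that (B) implies (C).

We can now determine $V_j$. A system satisfying (A) has the same cubic terms as one of the systems (\ref{new}), and we have just shown that the latter satisfies (A) too. Suppose that their potentials differ. Take a monomial $\rho_{j_1}\cdots\rho_{j_n}$ of the lowest degree occurring in any of the differences, say in that of the $V_j$; here $n\geq2$. For these $j,j_1,\ldots,j_n$, the functions $T$ of the two systems differ by a nonzero constant. But both obey (\ref{van}), a contradiction. So (A) implies (B), and the equivalence of (A), (B) and (C) is established.

\bigskip

Let us extract the purely cubic integrable systems, for which $V_j=S_j$, assuming that all $\lambda_l=c_{ll}+d_{ll}-e_{ll}$ are nonzero. Each block $J$ then has one type $\ve_J$, and $\theta_j=\sum_Jm_{jJ}P_J$. For $j$ in a block $I$, we need
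\begin{equation}
\sum_Jm_{jJ}\Bigl[(\ve_J+\tfrac12)P_J^2+2\kappa_J\sum_{l\in J}\lambda_l\rho_l\theta_l\Bigr]-P_I\theta_j-\kappa_I\theta_j^2=0. \label{qui}
\end{equation}
Applying $\lambda_l^{-1}\partial/\partial\rho_l-\lambda_{l'}^{-1}\partial/\partial\rho_{l'}$ with $l,l'\in J$, we get $m_{jJ}(\theta_l-\theta_{l'})=0$. If $m_{jJ}=0$ for all $j$, then for $j\in J$ the variables of $J$ enter (\ref{qui}) only through $P_J\theta_j$, which forces $\theta_j=0$. In either case $\theta_j$ depends only on the block of $j$, and we may write $2\kappa_I\theta_j=\sum_J\mu_{IJ}P_J$. With $\nu_I=\ve_I+\mu_{II}$ and distinct $I,J,K$, the coefficients of $P_I^2$, $P_J^2$, $P_IP_J$ and $P_JP_K$ in (\ref{qui}) give
\[
\begin{gathered}
\nu_I(\nu_I-1)=0,\qquad \mu_{IJ}(2\nu_J+1-\mu_{IJ})=0,\qquad \mu_{IJ}(\mu_{JI}-1)=0,\\
\mu_{IJ}\mu_{JK}+\mu_{IK}\mu_{KJ}=\mu_{IJ}\mu_{IK}.
\end{gathered}
\]
Thus $\mu_{IJ}\neq0$ implies $\mu_{IJ}=\mu_{JI}=1$ and $\nu_I=\nu_J=0$, and we call such blocks partners. A block $I$ cannot have two partners $J$ and $K$, since the last equation would give $2\mu_{JK}=1$. Conversely, any choice of disjoint pairs of partners solves the last equation. The cubic integrable systems with all $\lambda_l\neq0$ are therefore exactly
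\begin{multline}
q_{j,t}=\ii\kappa_Iq_{j,xx}+\ii S_Iq_j+\sum_{l\in I}\lambda_l\bigl[(1+\nu_I-\ve_I)\rho_lq_{j,x}+\ve_Iq_j\bar q_lq_{l,x}+\nu_Iq_jq_l\bar q_{l,x}\bigr]\\
+\sum_{l\in J}\lambda_l\Bigl[\rho_lq_{j,x}+\frac{\kappa_I-\kappa_J}{2\kappa_I}\,q_j\bar q_lq_{l,x}+\frac{\kappa_I+\kappa_J}{2\kappa_I}\,q_jq_l\bar q_{l,x}\Bigr]. \label{cub}
\end{multline}
Here $j\in I$, $\ve_I,\nu_I\in\{0,1\}$, and $S_I$ is a multiple of $P_I$ if $\ve_I=0$. The last sum is present only if $I$ has a partner $J$, and then $\nu_I=0$. The system found in \cite{ST} is the case of two one-component partners with identical parameters. We see that its coupling extends to vector blocks of any sizes, types and dispersions, but never links three blocks.

Finally, consider the whole symmetric family of \cite{ST}. It has $N=2$, $\kappa_j=1$, linear $V_j$, the diagonal coefficients $a=c_{jj}+d_{jj}$, $b=e_{jj}$, $f=g_{jj}$, and the off-diagonal coefficients $c,d,e,g$. If $\lambda=a-b\neq0$, we use (\ref{cub}). If $\lambda=0$, the coefficients of $\rho_j^2$ and $\rho_l^2$ ($l\neq j$) in $V_j$ are $\theta_{jj}^2$ and $\theta_{jl}(2\theta_{ll}-\theta_{jl})$, so all $\theta_{jl}$ vanish, and $g$ is $0$ or $f$. Hence this family satisfies (A) if and only if one of the following holds:
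\begin{equation}
\begin{array}{rl}
\text{(i)}& c=d=e=g=0,\quad b(a-2b)=0;\smallskip\\
\text{(ii)}& g=f,\quad (a,b,c,d,e)=\lambda\,(1+\nu,\ \nu,\ 1+\nu-\ve,\ \ve,\ \nu),\\
& \text{with real }\lambda\text{ and }\ve,\nu\in\{0,1\};\smallskip\\
\text{(iii)}& a=c=e\neq0,\quad b=d=g=0.
\end{array}\label{lst}
\end{equation}
These are the uncoupled equations, the known vector systems, and the system of Sakovich and Tsuchida. No other member of that family has a symmetry of the kind (A), of any order.

\end{document}
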